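# Vortex binding on super-Arrhenius length scales in the bilinear-biquadratic Heisenberg antiferromagnet on the triangular lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vortex binding in the classical bilinear-biquadratic antiferromagnet on the triangular lattice is proved at low temperature $T$ for its three types of vortex. With high probability, all vortices in a square of side $L$ form neutral clusters as long as $\ln L\le cT^{-1}\ln(1/T)$. (The quaternion vortices require a sufficiently weak bilinear exchange.) Any positive second-neighbor coupling extends the range to $\ln L\le cT^{-2}$. Spin correlations have already decayed on these scales. Bounds of matching order are obtained for two of the three types. The model is also shown to have a line of first-order transitions at $T>0$. Whether binding survives the limit $L\to\infty$ is not decided.

---

The noncollinear short-range order of the triangular Heisenberg antiferromagnet supports $Z_2$ vortices. Kawamura and Miyashita proposed that these bind at low temperature while the spins stay paramagnetic [1]. Kawamura and Yamamoto (KY) added a biquadratic exchange, identified three types of vortex, and reported a binding transition for each from simulations with $L\le192$ [2]. Larger simulations have been read both as a transition [3] and, in this and related models, as a crossover [4].

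Hasenbusch argued semiclassically that the logarithmic pair energy makes widely separated $Z_2$ vortices extremely rare [5]. That idea is the closest antecedent of the present work. The rigorous results concern other questions. They include the vortex-bound phase of the abelian XY model [6] and exponential spin decay in the O($n$) ferromagnets with $n\ge3$ [7]. Oshikawa has reported a proof of superpolynomial decay in the $RP^2$ and $RP^3$ models, noting that it gives no rigorous statement on vortex binding [8]. We know of no earlier proof of binding in the present model.

On the experimental side, KY invoked vortex binding to explain an anomaly of NiGa$_2$S$_4$, where the spin correlations remain short-ranged [9]. In this letter we prove that binding and magnetic disorder coexist over a wide range of lengths, and we bound that range.

The model has unit spins $S_i\in\mathbb R^3$ on the triangular lattice of spacing 1, with

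$$
\mathcal H=-\sum_{\langle ij\rangle}\left[J\,S_i\cdot S_j+K(S_i\cdot S_j)^2\right]+\frac\lambda2\sum_{\langle\langle ij\rangle\rangle}|\Phi(S_i)-\Phi(S_j)|^2 ,\tag{1}
$$

where $J<0$ and $\lambda\ge0$. The KY model is $\lambda=0$. The last sum is a ferromagnetic or ferroquadrupolar second-neighbor coupling, according to the choice of $\Phi$ in the table. For an elementary triangle $t$, let $X_t=(\Phi(S_A),\Phi(S_B),\Phi(S_C))$, ordered by sublattice. Local order means that $X_t$ is near a compact manifold $\mathcal M$, and vortices are classified by $\pi_1(\mathcal M)$ [2,10].

| Regime | Couplings | $\Phi(S)$ | $\mathcal M$ | $\pi_1(\mathcal M)$ |
|---|---|---|---|---|
| (i) | $J=-1$, $-1<K<2/9$ | $S$ | triples with zero sum, $SO(3)$ | $Z_2$ |
| (ii) | $J=-1$, $K>2/9$ | $SS^{\mathsf T}$ | three equal directors, $RP^2$ | $Z_2$ |
| (iii) | $K=-1$, $J=-\kappa$, $\kappa\le\kappa_0$ | $SS^{\mathsf T}$ | three orthogonal directors, $SO(3)/D_2$ | quaternion group |

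Here $\kappa_0$ is a small absolute constant, and we set $\kappa=0$ in (i) and (ii). We write $\beta=1/T$. Probabilities $P$ and averages $\langle\cdot\rangle$ refer to any periodic infinite-volume Gibbs state. The positive constants $c,C$ may change from line to line. They depend only on the couplings, and in (iii) they do not depend on $J$.

Interpolate $\Phi(S_i)$ piecewise affinely on each of the three sublattices. This gives a continuous field $X(x)$ on the plane. Fix $\delta_0$ so that the nearest-point projection $\pi$ onto $\mathcal M$ is continuous within distance $\delta_0$ of $\mathcal M$.

Call a square $\Lambda$ **$r$-bound** if there are finitely many disjoint closed discs of radius at most $r$, and a continuous map $u:\Lambda\to\mathcal M$, such that

$$
\operatorname{dist}(X,\mathcal M)\le\delta_0\quad\text{and}\quad u=\pi(X)\qquad\text{on }\Lambda\text{ outside the discs.}
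$$

Thus every defect lies in a neutral cluster of radius at most $r$. Every Wilson loop that avoids the discs is trivial, however long it is.

**Theorem 1.** *In each regime there are $c,C,c_0,r_0,T_0>0$ with the following property. Put*

$$
R=e^{c_0/T}\quad(\lambda>0),\qquad R=\min\{T^{-1/3},\,c_0/\kappa\}\quad(\lambda=0),
$$

*with $c_0/0=\infty$. Let $T\le T_0$, $r_0\le r\le R$, and let $\Lambda$ be a square of side $L\ge100r$. Then*

$$
\text{(a)}\qquad P(\Lambda\text{ is not }r\text{-bound})\le L^2r^{-c/T}.
$$

*In regimes (i) and (iii), also*

$$
\text{(b)}\qquad P(\Lambda\text{ is }r\text{-bound})\le L^{-2}r^{C/T}+e^{-c/T}.
$$

So an unpaired vortex on scale $r$ costs a free energy of order $\ln r$, which is the property that the vorticity modulus of [2] is meant to detect. Let $\xi_V$ be the side at which the probability of being $R$-bound falls to $1/2$. Then, with $\asymp$ denoting equality up to constant factors,

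$$
\ln\xi_V\asymp T^{-2}\quad(\lambda>0),\qquad \ln\xi_V\asymp T^{-1}\ln(1/T)\quad(\lambda=0,\ \kappa\le T^{1/3}).\tag{2}
$$

In regime (ii) only the lower bounds are claimed.

Magnetic order is lost much sooner. The McBryan–Spencer argument [11] applies, because each bond energy is a real trigonometric polynomial in the relative azimuth about any axis. It gives

$$
|\langle S_0\cdot S_x\rangle|+|\langle(S_0\cdot S_x)^2\rangle-\tfrac13|\le C|x|^{-cT}.\tag{3}
$$

These correlations are small once $\ln|x|\gg1/T$, which is far below both scales in (2).

The proof uses one model-specific input. Let $e_t\ge0$ be half the sum of the three nearest-neighbor bond energies of $t$, minus the minimum of that quantity. Up to a constant, the first sum in (1) is $\sum_te_t$. For triangles $t,t'$ sharing an edge,

$$
\operatorname{dist}(X_t,\mathcal M)^2+|X_t-X_{t'}|^2\le C(e_t+e_{t'}+\kappa^2).\tag{4}
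$$

This is verified case by case below. Every second-neighbor bond joins the apexes of two such triangles, so (4) implies

$$
\operatorname{dist}(X(x),\mathcal M)^2+|\nabla X(x)|^2\le C\Big(\kappa^2+\sum_{t:\ \operatorname{dist}(t,x)\le3}e_t\Big).\tag{5}
$$

We first derive two exponential bounds by reflection positivity [12,13]. A rectangular torus is reflection positive for only one of the three families of lattice lines. We therefore work with free energies, which do not depend on the shape of the torus, and then return to the Gibbs state. The latter step adapts an idea of Hadas and Peled [14].

**Lemma 1.** *Let $\beta\ge2$, with any values of $J$ and $K$. For finitely supported weights $s_t\in[0,1]$,*

$$
\Big\langle\exp\Big(\frac\beta2\sum_ts_te_t\Big)\Big\rangle\le\exp\Big(C\ln\beta\sum_ts_t\Big).\tag{6}
$$

*If $\lambda>0$, let $D_b=\Phi(S_i)-\Phi(S_j)$ for oriented second-neighbor bonds $b=(i,j)$. For finitely supported $h$,*

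$$
\Big\langle\exp\sum_bh_b\cdot D_b\Big\rangle\le\exp\Big(\frac{\sigma^2}2\sum_b|h_b|^2\Big),\qquad\sigma^2=3T/\lambda.\tag{7}
$$

*Proof. Step 1: transfer to Gibbs states.* For a periodic sum $V$ of bounded local terms, let $\psi(V)$ be the limit of $\ln\langle e^V\rangle$ per unit area on large tori. Let $F$ be bounded and local. Choose a lattice $\Gamma$ of translations preserving the state, with a fundamental cell containing the support of $F$, and write $F_z$ for the translates. Suppose that

$$
\psi\Big(\sum_{z\in I}F_z\Big)\le a\cdot(\text{number of points of }I\text{ per unit area})
$$

for every periodic $I\subset\Gamma$. We claim that $\langle e^F\rangle\le e^a$.

Take any subset $I$ of an $n\times n$ block of $\Gamma$ and repeat it periodically. Changing the boundary condition of the block changes logarithms of expectations by $O(n)$, uniformly in $I$. Hence $\langle\exp\sum_{z\in I}F_z\rangle\le e^{a|I|+O(n)}$. Expanding the product over the block gives

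$$
\Big\langle\prod_z(1+\varepsilon e^{F_z-a})\Big\rangle\le(1+\varepsilon)^{n^2}e^{O(n)}.
$$

Jensen's inequality and $n\to\infty$ give $\langle\ln(1+\varepsilon e^{F-a})\rangle\le\ln(1+\varepsilon)$. Dividing by $\varepsilon$ and letting $\varepsilon\to0$ proves the claim.

*Step 2: reflections.* Take a rectangular torus with one side along a lattice direction and an even number $n$ of rows of triangles. The lattice lines in that direction are mirror lines. The only bonds that cross such a line are second-neighbor bonds joining mirror-image sites, and their Gaussian weights are positive-definite kernels. The measure is therefore reflection positive in these lines.

The chessboard estimate [13] then applies in this one direction. It says that if $F_j\ge0$ depends on row $j$, then $\langle\prod_jF_j\rangle\le\prod_j\langle F_j^*\rangle^{1/n}$, where $F_j^*$ is the product of the $n$ successive mirror images of $F_j$.

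*Step 3: proof of (6).* For a periodic set $\mathcal S$ of triangles, let $p(\mathcal S)$ be $\psi(\frac\beta2\sum_{t\in\mathcal S}e_t)$, normalized per triangle.

Normalize $\mathcal H=\sum_te_t+\frac\lambda2\sum_b|D_b|^2$. It vanishes on the three-sublattice state built from a minimizing triangle. Restricting each of the $N$ spins to within $1/\beta$ of that state gives $Z\ge\beta^{-CN}$. Since $\mathcal H-\frac12\sum_te_t\ge0$, we get $p(\text{all})\le C\ln\beta$.

By Step 2, $p(\mathcal S)$ is at most the average over rows of $p[w]$. Here $w$ is the periodic 0–1 word that $\mathcal S$ spells along a row, and $p[w]$ belongs to the pattern obtained by reflecting that row repeatedly. By lattice symmetry, $p[w]$ does not depend on the direction of the rows, or on shifting or reversing $w$.

In the reflected pattern, membership of a triangle depends only on the coordinate of its center along the rows. Now follow a row in a second lattice direction. Successive steps alternately preserve this coordinate and advance it by one letter. Every such row therefore spells $w$ with each letter doubled. Step 2 in the second direction gives $p[w]\le p[w\text{ doubled}]$.

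After $k$ doublings the pattern consists of stripes of width at least $2^{k-1}$. Decoupling the stripes changes $p$ by $O(\beta2^{-k})$. Letting $k\to\infty$ gives $p[w]\le\rho(w)\,p(\text{all})$, where $\rho$ is the fraction of ones. Thus $p(\mathcal S)\le C\rho(\mathcal S)\ln\beta$.

Step 1 now gives (6) for $s_t\in\{0,1\}$. The general case follows from $s_t=\int_0^1\mathbf 1\{s_t>v\}\,dv$ and Hölder's inequality.

*Step 4: proof of (7).* Let $h$ be supported on the bonds perpendicular to the mirror lines of Step 2. Let $Z(h)$ be the torus partition function with $D_b$ replaced by $D_b-h_b/(\beta\lambda)$.

The Fourier representation of the Gaussian and the Cauchy–Schwarz inequality give $Z(h)^2\le Z(h_+)Z(h_-)$, as in [12]. Here $h_\pm$ are the mirror extensions of the two halves of $h$, set to zero on the crossing bonds. A maximizer of $Z$ exists because the $D_b$ are bounded. Choose one with the fewest nonzero entries. If it were nonzero, reflecting across one of its nonzero bonds would produce a maximizer with fewer. Hence $Z(h)\le Z(0)$, that is,

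$$
\Big\langle\exp\sum_bh_b\cdot D_b\Big\rangle\le\exp\Big(\sum_b\frac{|h_b|^2}{2\beta\lambda}\Big).
$$

Step 1 transfers this to the Gibbs state. Hölder's inequality over the three bond directions gives (7). ∎

Next we consider fluctuations on many scales at once. A *cell of level* $k\ge0$ is a closed axis-parallel square $Q$ of side $8\cdot2^k$ with corners in $2^k\mathbb Z^2$. With $\bar X_Q$ the mean of $X$ over $Q$, put

$$
Y_Q=\frac1{|Q|}\int_Q|X-\bar X_Q|^2,\qquad Z_Q=\frac1{|Q|}\int_Q\operatorname{dist}(X,\mathcal M)^2 .
$$

Call $Q$ *bad* if $Y_Q+Z_Q>\delta^2$. Let $U(x,s)$ be the mean of $X$ over the axis-parallel square of side $s$ centered at $x$, with $U(x,0)=X(x)$. For a sufficiently small fixed $\delta$, the following holds.

> **(∗)** If no bad cell of level $k$ contains $x$, then $\operatorname{dist}(U(x,s),\mathcal M)\le\delta_0/2$ for $2^{k-1}\le s\le2^k$. If $k=0$, this holds for $0\le s\le1$.

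To see this, take the level-$k$ cell $Q$ whose center is nearest to $x$. We have $\operatorname{dist}(\bar X_Q,\mathcal M)\le2\delta$. For $k\ge1$ the averaging square lies in $Q$ and has area at least $|Q|/256$, so $|U-\bar X_Q|\le16\delta$. For $k=0$, every interpolation triangle meeting the averaging square lies in $Q$. The maximum of an affine function on such a triangle is bounded by a constant times its $L^2$ norm, so $|U-\bar X_Q|\le C\delta$.

**Lemma 2.** *For small $c_0$, $\kappa_0$ and $T$, the following holds with $p=e^{-c/T}$. Let $W$ be a finite family of cells of side at most $R$. Suppose that they are pairwise disjoint, or that they have pairwise different levels. Then $P(\text{all cells of }W\text{ are bad})\le p^{|W|}$.*

*Proof.* If all cells are bad, then $\sum_WZ_Q$ or $\sum_WY_Q$ exceeds $\delta^2|W|/2$.

By (5),

$$
\sum_WZ_Q\le C\kappa^2|W|+C\sum_ts_te_t,
$$

where $s_t$ is the sum of $1/|Q|$ over the cells of $W$ within distance 3 of $t$. For either kind of family, $s_t\le C$ and $\sum_ts_t\le C|W|$. Choose $\kappa_0$ with $C\kappa_0^2\le\delta^2/4$. By (6) and Markov's inequality, the first alternative has probability at most $\exp[-(c\beta-C\ln\beta)|W|]$.

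For the second, the planar Sobolev–Poincaré inequality $\int_Q|X-\bar X_Q|^2\le C(\int_Q|\nabla X|)^2$ gives

$$
Y_Q\le C\Big(\int|\nabla X|\,v_Q\Big)^2,\qquad v_Q=|Q|^{-1/2}\mathbf 1_Q.
$$

For disjoint cells the $v_Q$ are orthonormal. For cells of levels $k,k'$ we have $\int v_Qv_{Q'}\le2^{-|k-k'|}$. In either case the Gram matrix has row sums at most 3, hence norm at most 3. Therefore

$$
\sum_WY_Q\le C\int_{\bigcup W}|\nabla X|^2.\tag{8}
$$

The constant does not depend on the number of levels. This is what allows the costs of different scales to add.

Suppose $\lambda=0$. By (5), the right side of (8) is at most $C\kappa^2R^2|W|$ plus $C\sum e_t$ over at most $CR^2|W|$ triangles. The first term is below $\delta^2|W|/4$ for small $c_0$. By (6), the second alternative has probability at most $\exp[-(c\beta-C\beta^{2/3}\ln\beta)|W|]$.

Suppose $\lambda>0$. Take a large box containing a neighborhood of all the cells. Consider the Euclidean space of gradient fields $D$ on its second-neighbor bonds. On this space $\sum_WY_Q=|BD|^2$ for a linear map $B$. The inequality (8) holds for arbitrary site values, so $\|B\|^2\le C$.

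The trace of $B^*B$ is the mean of $\sum_WY_Q$ for a standard Gaussian gradient field, that is, for a free field on each sublattice. Its increments have variance proportional to the effective resistance. Between sites in or next to a cell of side at most $R$, this is at most $C\ln R$. Hence $\operatorname{tr}B^*B\le C|W|\ln R$.

We linearize the square with a standard Gaussian vector $g$, as in [15], and apply (7):

$$
\langle e^{a|BD|^2}\rangle=\mathbb E_g\langle e^{\sqrt{2a}\,g\cdot BD}\rangle\le\det(1-2a\sigma^2BB^*)^{-1/2}\le e^{2a\sigma^2\operatorname{tr}B^*B},
$$

provided $2a\sigma^2\|B\|^2\le1/2$. Take $a=c\lambda\beta$. The second alternative then has probability at most $\exp[-(c\lambda\beta-C\ln R)|W|]$, which suffices for small $c_0$. ∎

Decrease $c_0$ and $T_0$ if necessary so that $CR^2p\le p^{1/2}$ for the constants $C$ used below. In particular, a square of side $R$ is typically free of defects. The pairing in Theorem 1 thus takes place on a scale smaller than the typical distance between defects.

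*Proof of Theorem 1(a).* Let $m=\lfloor\frac12\log_2r\rfloor$, and use only cells of levels $0,\dots,m$. For $z\in r\mathbb Z^2$, let $B_z$ be the square of side $4r$ centered at $z$. Call $z$ *sound* if both of the following hold:

1. For at least one level, no bad cell of that level meets $B_z$.
2. For each level, at most $289m$ bad cells of that level meet $B_z$.

At most $Cr^2$ cells of each level meet $B_z$, and a cell meets at most $289$ cells of its own level. Failure of condition 1 gives $m+1$ bad cells of different levels. Failure of condition 2 gives $m$ disjoint bad cells. By Lemma 2,

$$
P(z\text{ is not sound})\le(Cr^2p)^{m+1}+(m+1)(Cr^2p)^m\le r^{-c/T}.
$$

It remains to show that $\Lambda$ is $r$-bound whenever all $z$ within distance $5r$ of it are sound. There are at most $C(L/r)^2$ such points, so (a) will follow.

Consider the bad cells within distance $r$ of $\Lambda$. Cover each by the concentric disc whose radius equals its side. By condition 2, the cells meeting any one $B_z$ contribute a total radius at most $Cm\sqrt r$. This is at most $r/2$ if $r_0$ is large.

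Whenever two discs intersect, replace them by one disc that contains both and has the sum of their radii. This is the merging step of the vortex-ball construction [16]. No radius ever exceeds $r/2$. Indeed, the first disc to do so would have radius at most $r$ and so lie in one $B_z$, yet it would contain original discs of total radius greater than $r/2$. We end with disjoint closed discs whose interiors contain all the bad cells considered.

Let $x$ be within distance $r$ of $\Lambda$ and outside these interiors. By (∗), $\pi(U(x,s))$ is defined for all $0\le s\le2^m$.

Take a disc that meets $\Lambda$. It lies in some $B_z$, and condition 1 supplies a level $k$ with no bad cell there. On the boundary circle, increasing $s$ from $0$ to $2^k$ deforms $\pi(X)$ into $\pi(U(\cdot,2^k))$. By (∗), the latter map is defined on the whole disc. The boundary loop is therefore contractible, and $\pi(X)$ extends continuously into the disc. These extensions define $u$. Commutativity of $\pi_1(\mathcal M)$ was not used. ∎

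*Proof of Theorem 1(b).* We insert a vortex pair using the two-sided rotation argument of Pfister [17]. Place $N\ge c(L/r)^2$ nonoverlapping squares of side $100r$ in $\Lambda$. Let $V_j$ be the event that the central square of side $14r$ in the $j$th one is not $r$-bound. Let $A$ be the event that no $V_j$ occurs. If $\Lambda$ is $r$-bound, then $A$ occurs.

Put the origin at the center of the $j$th square. Let $G_j$ be the event that no bad level-0 cell meets the disc $|x|\le8r$. Then $P(G_j)\ge1-p^{1/2}$.

With $y=(10r,0)$, set $\theta(x)=\arg x-\arg(x-y)$ modulo $2\pi$ for $|x|\le20r$. Cut off its single-valued outer branch so that $\theta=0$ for $|x|\ge40r$. The sum of $(\theta_i-\theta_j)^2$ over interacting pairs, with differences taken modulo $2\pi$, is at most $C\ln r$.

Let $\tau_\pm$ rotate each spin by $\pm\theta_i$ about a fixed axis. The first-order terms in the two energy changes $\Delta_\pm$ cancel, so $\Delta_++\Delta_-\le C\ln r$. Both maps preserve the a priori measure. For every event $E$, therefore,

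$$
P(\tau_+E)+P(\tau_-E)=\langle\mathbf 1_E(e^{-\beta\Delta_+}+e^{-\beta\Delta_-})\rangle\ge2r^{-C\beta}P(E).\tag{9}
$$

Start from a configuration in $G_j$. On the annulus $r\le|x|\le7r$, the new field differs by $O(1/r)$ from the old field rotated through $\pm\theta(x)$. Its projection is thus defined there. The old projected field is defined on the whole disc, so on the circle $|x|=4r$ the new one has the class of a full $2\pi$ rotation. This class is the generator of $Z_2$ in (i), and the quaternion $-1$ in (iii).

This forces $V_j$. Otherwise, every disc meeting the circle would lie in the annulus. Deforming the circle onto the boundaries of those discs shows that it has the same class under $\pi(X)$ as under $u$. The class under $u$ is trivial, a contradiction.

Hence $\tau_\pm$ map $A\cap G_j$ into the event that $V_j$ occurs and no other $V_i$ does. These events are disjoint for different $j$. Summing (9) gives $1\ge Nr^{-C\beta}(P(A)-p^{1/2})$, which is (b). ∎

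*Pure bilinear case $K=0$*

It remains to verify (4). Let $M_t=S_A+S_B+S_C$. For $K=0$ we have $e_t=|M_t|^2/4$.

The map from triples of unit vectors to their sum is a submersion at its zeros, since the tangent planes of noncollinear spins span $\mathbb R^3$. By compactness, $\operatorname{dist}(X_t,\mathcal M)\le C|M_t|$. For adjacent triangles, $|X_t-X_{t'}|=|M_t-M_{t'}|$. This proves (4), so Theorem 1 applies to the original antiferromagnet of [1].

The same argument proves (4) in regime (i) whenever $e_t\ge c|M_t|^2$.

*Ferroquadrupolar case $K>0$*

Set $J=-1$ and $f(x)=x-Kx^2$. Let $x_1,x_2,x_3$ be the scalar products in a triangle, with $x_a$ on the bond opposite $S_a$. For $M_t\ne0$, write $\mu=|M_t|$ and $\gamma_a=S_a\cdot M_t/\mu\in[-1,1]$. Then $\sum_a\gamma_a=\mu$ and $x_a+\frac12=\frac12\mu^2-\mu\gamma_a$. Substitution gives, for any $K$,

$$
\sum_a\left[f(x_a)-f(-\tfrac12)\right]=\mu^2\Big[\frac{1+K}2-Kq\Big],\qquad q=\sum_a\gamma_a^2-\frac14\Big(\sum_a\gamma_a\Big)^2.\tag{10}
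$$

The quadratic form $q$ is positive definite, so its maximum on the cube $[-1,1]^3$ is attained only at vertices. Thus $0\le q\le11/4$, with the upper value only for collinear up-up-down triples.

For $0<K<2/9$, the right side of (10) is at least $\mu^2(2-9K)/4$. This proves (4) in that part of regime (i).

At $K=2/9$, the minimizers are exactly the $120^\circ$ triples and the up-up-down triples. For $K>2/9$, subtracting the energy at $K=2/9$ gives

$$
2e_t\ge\Big(K-\frac29\Big)\sum_a(1-x_a^2).
$$

Since $|SS^{\mathsf T}-S'S'^{\mathsf T}|^2=2[1-(S\cdot S')^2]$, this proves (4) in regime (ii). The macroscopic Ising degeneracy of the collinear state does not enter.

KY noted that the ground state changes discontinuously at $K=2/9$. The discontinuity survives at positive temperature.

**Theorem 2.** *Let $J=-1$ and $\lambda=0$. For every sufficiently small $T>0$ there is a coupling $K_c(T)$ at which the free energy is not differentiable in $K$. Two ergodic Gibbs states coexist there, in which the bond average $\omega$ of $(S_i\cdot S_j)^2$ is at most $1/3$ and at least $8/9$, respectively. Moreover, $K_c(T)\to2/9$ as $T\to0$.*

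*Proof.* We follow the scheme of Kotecký and Shlosman [18]. Call a triangle *planar* if all $|x_a+\frac12|\le\frac1{20}$, *collinear* if all $|x_a|\ge\frac{19}{20}$, and *excited* otherwise. A planar and a collinear triangle cannot share an edge.

By compactness, excited triangles have $e_t\ge c$ for all $K$ in an interval around $2/9$. By (6), any $n$ given triangles are all excited with probability at most $(\beta^Ce^{-c\beta})^n$, uniformly on that interval.

A planar triangle $t$ and a collinear triangle $t'$ must be separated by a vertex-connected set of excited triangles. The Peierls sum excludes infinite such sets and bounds the probability of this event by $o(1)$ as $T\to0$, uniformly in $t,t'$.

In an ergodic state, the densities of the two types therefore have product $o(1)$ and sum $1-o(1)$. For small $T$ it follows that $\omega\le1/3$ or $\omega\ge8/9$.

By (6) and Jensen's inequality, $\langle e_t\rangle\to0$ as $T\to0$. So $\omega\to1/4$ at fixed $K<2/9$, and $\omega\to1$ at fixed $K>2/9$.

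The free energy per site is concave in $K$, and each one-sided derivative equals $-3\omega$ in some ergodic Gibbs state [19]. This monotone derivative must therefore jump across the forbidden interval, at a coupling that tends to $2/9$. ∎

By (3), neither state has magnetic or quadrupolar long-range order. The model therefore has a true finite-temperature transition between two paramagnets. It separates the two kinds of local order, and is distinct from the unbinding transition proposed in [2].

*Antiferroquadrupolar case $K<0$*

For $J=-1$ and $-1<K<0$, equation (10) and $q\ge0$ give $2e_t\ge(1+K)|M_t|^2/2$. This completes regime (i).

In regime (iii) the bond energy satisfies $x^2+\kappa x\ge(x^2-\kappa^2)/2$, and an orthogonal triple has energy zero. Hence

$$
\sum_ax_a^2\le4e_t+3\kappa^2.
$$

Gram–Schmidt orthogonalization gives $\operatorname{dist}(X_t,\mathcal M)^2\le C\sum_ax_a^2$. The matrix $N_t=\sum_aS_aS_a^{\mathsf T}-\mathbb 1$ satisfies $|N_t|^2=2\sum_ax_a^2$, and $|X_t-X_{t'}|=|N_t-N_{t'}|$ for adjacent triangles. This proves (4) and completes the proof of Theorem 1.

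Part (a) excludes isolated vortices of all four nontrivial quaternion classes. For $\lambda=0$ and fixed $\kappa$, the radius $R$ stops growing when $T^{1/3}$ is of order $\kappa$. The theorem says nothing about the ordering of the degenerate noncoplanar ground states [20].

*Implications for NiGa$_2$S$_4$*

The theorems concern a classical commensurate model and do not apply directly to NiGa$_2$S$_4$. They do bear on how evidence for binding should be read.

For $\lambda>0$, a region of large side $L$ is vortex-bound and yet magnetically uncorrelated throughout the window

$$
\frac1{\ln L}\ll T\ll\frac1{\sqrt{\ln L}} .
$$

For $\lambda=0$, in regimes (i) and (ii), the upper end is $\ln\ln L/\ln L$. A topologically ordered paramagnet therefore exists in finite samples whether or not there is a thermodynamic singularity. If there is none, the apparent binding temperature for $\lambda>0$ can drift to zero no faster than $(\ln L)^{-1/2}$.

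The results have the following limits.

- Theorem 1 neither proves nor refutes a binding transition at $L=\infty$. Part (b) counts pairs larger than $R$, and these could still be bound on a longer scale.
- Exponential spin decay is not proved here.
- The constants are not optimized, and we do not claim that they cover the temperatures, or the coupling $K=-3|J|$, simulated in [2].
- We expect the $T^{-2}$ law also at $\lambda=0$, but our proof of (7) requires $\lambda>0$.

In summary, all three types of vortex in the bilinear-biquadratic triangular antiferromagnet bind into neutral clusters at low temperature, over lengths far beyond the range of magnetic order. The range of binding is at least $\exp[cT^{-1}\ln(1/T)]$ in the nearest-neighbor model, with $\kappa\le T^{1/3}$ in the quaternion case. It is at least $\exp(cT^{-2})$ with any positive second-neighbor coupling. The two kinds of local order that carry $Z_2$ vortices are separated at low temperature by a first-order transition.

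---

[1] H. Kawamura and S. Miyashita, J. Phys. Soc. Jpn. **53**, 4138 (1984).

[2] H. Kawamura and A. Yamamoto, J. Phys. Soc. Jpn. **76**, 073704 (2007); arXiv:0704.0974.

[3] H. Kawamura, A. Yamamoto and T. Okubo, J. Phys. Soc. Jpn. **79**, 023701 (2010).

[4] M. Wintel, H. U. Everts and W. Apel, Phys. Rev. B **52**, 13480 (1995); A. Ueda and M. Oshikawa, Phys. Rev. E **106**, 014104 (2022).

[5] M. Hasenbusch, hep-lat/9507008; see also F. Niedermayer, P. Weisz and D.-S. Shin, hep-lat/9507005.

[6] J. Fröhlich and T. Spencer, Commun. Math. Phys. **81**, 527 (1981).

[7] OpenAI, *Exponential decay in two-dimensional classical O(n) models*, preprint (2026); J. Ding, F. Huang and P. Yang, arXiv:2611.04908.

[8] M. Oshikawa, arXiv:2610.41256.

[9] S. Nakatsuji *et al.*, Science **309**, 1697 (2005).

[10] N. D. Mermin, Rev. Mod. Phys. **51**, 591 (1979).

[11] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).

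[12] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

[13] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978); M. Biskup, math-ph/0610025.

[14] D. Hadas and R. Peled, *Columnar order in random packings of 2×2 squares on the square lattice*, preprint (2022).

[15] D. Hsu, S. M. Kakade and T. Zhang, Electron. Commun. Probab. **17**, no. 52 (2012).

[16] E. Sandier, J. Funct. Anal. **152**, 379 (1998); R. L. Jerrard, SIAM J. Math. Anal. **30**, 721 (1999).

[17] C.-E. Pfister, Commun. Math. Phys. **79**, 181 (1981).

[18] R. Kotecký and S. B. Shlosman, Commun. Math. Phys. **83**, 493 (1982).

[19] H.-O. Georgii, *Gibbs Measures and Phase Transitions* (de Gruyter, 1988), Chs. 14–16.

[20] S. E. Korshunov, F. Mila and K. Penc, arXiv:1202.3214.
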